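\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\ell k}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Non-characterizing slopes from an unknotting crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Motegi answered a question of Ni and Zhang by finding a hyperbolic knot with infinitely many non-characterizing slopes. We give a short proof of their theorem which needs no figures and no machine computation. An unknotting crossing of a knot $K$ produces a knot $G$ of genus at most one such that, whenever an integer is a characterizing slope for $K$, the knots $K$ and $G$ have the same surgery at a neighboring integer. For $K=6_3$, the homology of double and triple covers rules this out infinitely often. A little more work shows that no integer is a characterizing slope for $6_3$.
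\end{abstract}

\maketitle

\section{Introduction}

Write $K(r)$ for the result of $r$--surgery on a knot $K\subset S^3$, and $\cong$ for orientation preserving homeomorphism. A slope $r\in\mathbb{Q}$ is \emph{characterizing} for $K$ if, up to isotopy, $K$ is the only knot $J\subset S^3$ with $J(r)\cong K(r)$. The trivial knot \cite{KMOS}, the trefoils and the figure-eight knot \cite{OS} have only characterizing slopes, while Lickorish \cite{Lic} found knots for which some slope fails to be characterizing. Ni and Zhang showed that all sufficiently large slopes characterize a positive torus knot, and they raised the following problem.

\begin{question}[\cite{NZ}]
Are all but finitely many slopes of a hyperbolic knot characterizing?
\end{question}

Baker and Motegi showed that the answer is no. Our aim is a simpler proof of their result.

\begin{theorem}[\cite{BM}]\label{main}
Some hyperbolic knot has infinitely many non-characterizing slopes.
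\end{theorem}

The proofs known to us construct knots $K_n$ with $K_n(n)\cong K(n)$ and then study the $K_n$ in order to tell them from $K$. Baker and Motegi verify their examples by sequences of pictures, and separate the knots by a theorem of Kouno, Motegi and Shibuya on twisting \cite{KMS} or by two-variable Alexander polynomials. Abe and Tagami \cite{AT} give two proofs for the knot $6_3$. One combines the criterion of \cite{BM} with Conway polynomials of links. The other uses the annulus twisting of Abe, Jong, Luecke and Osoinach \cite{AJLO}, together with their calculation of the degrees of the resulting Alexander polynomials.

We use the same kind of construction, but we never draw $K_n$ or compute its knot polynomials. Instead we look at a \emph{second} surgery on $K_n$, at a slope adjacent to $n$, and observe that it is also a surgery on a knot of genus at most one (Theorem~\ref{general}). So $K_n$ can equal $K$ only if $K$ shares that surgery with such a knot. Fox's formula for the homology of cyclic covers excludes this. The proof of Theorem~\ref{main} consists of Section~\ref{construction} and Example~\ref{six}.

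Baker and Motegi also proved that there is a hyperbolic knot with no integral characterizing slope at all. We recover this as well, with $6_3$ in place of their knot $8_6$.

\begin{theorem}\label{all}
No integer is a characterizing slope for the hyperbolic knot $6_3$.
\end{theorem}

Here too it is the proof that we offer as new: the statement can be assembled from \cite{AT}, \cite{AT0} and the amphicheirality of $6_3$. Baker, Kegel and Motegi \cite{BKM} treat $8_9$ along those lines, using SnapPy for the slope $0$. We do not revisit $8_6$ or the non-hyperbolic examples of \cite{BM}.

\section{Non-characterizing slopes and knots of genus one}\label{construction}

\subsection{General construction}

\begin{theorem}\label{general}
Suppose that changing one crossing of a knot $K$, of sign $\e=\pm1$, gives the trivial knot. Then there are a knot $G$ of genus at most one and knots $K_n$ $(n\in\Z)$ such that
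\[
K_n(n)\cong K(n)\qquad\text{and}\qquad K_n(n-\e)\cong G(n-\e).
\]
In particular, if $n$ is a characterizing slope for $K$, then $K(n-\e)\cong G(n-\e)$.
\end{theorem}

\begin{proof}
Let $U$ be the trivial knot obtained by the crossing change, $c$ a preferred longitude of $U$ oriented parallel to it, and $A$ the thin annulus between them. Arrange that near the crossing $A$ consists of two horizontal strips, one passing above the other. Let $D$ be a small vertical disk that cuts across the upper strip in one arc, so that $\gamma=\partial D$ encircles this strip. Join the lower strand of $U$ to $\gamma$ by a short vertical band $b$ which meets $A\cup D$ only in its two ends. The band sum of $U$ and $\gamma$ along $b$ lifts the lower strand over the upper strip, so it is $K$. In passing from $U$ to $K$, one crossing with $c$ changes sign from $-\e$ to $\e$. Hence $\lk(K,c)=\e$.

\smallskip\noindent
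\emph{The knots $K_n$.}
Since $c$ is trivial and $\gamma$ is a meridian of $c$, we have $c(0)=S^1\times S^2$ with $\gamma=S^1\times\{\mathrm{pt}\}$. In $c(0)$ the annulus $A$ caps off to a disk bounded by $U$. Pushing $K$ across this disk and $b$ isotopes it to $\gamma$. So the exterior of $K$ in $c(0)$ is a solid torus in which a meridian of $K$ bounds a disk, and therefore $(K\cup c)(n,0)\cong S^3$ for every integer $n$. Let $K_n$ be the core of the solid torus that replaces $c$ in this $3$--sphere.

\smallskip\noindent
\emph{Their surgeries.}
Let $(\mu_K,\lambda_K)$ and $(\mu_c,\lambda_c)$ be the preferred meridian-longitude pairs. In the homology of the exterior of $K\cup c$ we have $\lambda_K=\e\mu_c$ and $\lambda_c=\e\mu_K$. The exterior of $K_n$ is obtained by filling along $n\mu_K+\lambda_K$, which imposes the relation $n\lambda_c+\mu_c=0$. Thus $(\lambda_c,\,-\mu_c-n\lambda_c)$ is a preferred meridian-longitude pair for $K_n$; note that it has the same orientation as $(\mu_c,\lambda_c)$. An integral slope $p$ on $K_n$ is then the class $-\mu_c+(p-n)\lambda_c$, so
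\begin{equation}\label{slopes}
K_n(p)\cong (K\cup c)\bigl(n,\tfrac{1}{n-p}\bigr).
\end{equation}
For $p=n$ the right side is $K(n)$. For $p=n-\e$ it is $(K\cup c)(n,\e)$. Blowing down $c$ turns this into $G(n-\e)$, where $G$ is the image of $K$ in $c(\e)\cong S^3$.

\smallskip\noindent
\emph{The genus of $G$.}
The union $A\cup b\cup D$ is an immersed annulus with oriented boundary $K\cup -c$, and its only singularity is the ribbon arc $A\cap D$. Oriented cut and paste along this arc keeps the boundary and lowers the Euler characteristic by $2$. The result is connected, since neither $A$ nor $D$ is separated by the arc. So $K\cup-c$ bounds an embedded twice-punctured torus. This surface induces the framing $\lk(K,c)=\e$ on $c$, and hence caps off in $c(\e)$ to a genus one Seifert surface for $G$.
\end{proof}

\begin{remark}
Formula \eqref{slopes} is the surgery relation of Baker and Motegi \cite[Section~2]{BM}, which is closely related to constructions of Brakes \cite{Br} and Gompf and Miyazaki \cite{GM}. Obtaining the circle $c$ from an unknotting crossing is an idea of Piccirillo \cite{Pic}, with a precursor in \cite{AJOT}; see also \cite{AT}. We recall that Piccirillo has also applied the criterion of \cite{BM} to unknotting number one knots in general, though we do not use this. McCoy \cite{Mc} compares a knot of unknotting number one with a knot of genus one at the slope $\pm1$. What we add is the use of $G$ to separate $K_n$ from $K$.
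\end{remark}

\subsection{Cyclic covers}

Normalize Alexander polynomials by $\Delta_J(t)=\Delta_J(t^{-1})$ and $\Delta_J(1)=1$, and put $w=t-2+t^{-1}$. Since $G$ has genus at most one,
\[
\Delta_G=1+aw\qquad\text{for some integer } a.
\]
Let $\Sigma_d(J)$ be the $d$--fold cyclic branched cover of a knot $J$. Fox's formula \cite{Fox} states that $H_1(\Sigma_d(J))$ has order $\prod_{\zeta^d=1}|\Delta_J(\zeta)|$, where the value $0$ means that the group is infinite. We need the following standard consequence.

\begin{lemma}\label{covers}
If $J(m)\cong J'(m)$ for an integer $m\neq0$, and $d>0$ divides $m$, then
\[
\prod_{\zeta^d=1}|\Delta_J(\zeta)|=\prod_{\zeta^d=1}|\Delta_{J'}(\zeta)|.
\]
\end{lemma}

\begin{proof}
As $H_1(J(m))=\Z/m$, the manifold $J(m)$ has a unique connected $d$--fold cyclic cover. This cover is $(m/d)$--surgery on the lift of $J$ to $\Sigma_d(J)$. The lift is null-homologous, so the cover has first homology $H_1(\Sigma_d(J))\oplus\Z/(m/d)$. Now compare orders.
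\end{proof}

\section{Examples}

From here on we apply Theorem~\ref{general} to the knot $6_3$ of Rolfsen's table \cite{Rol}. This is the two-bridge knot $13/5$. It is prime, alternating and not a torus knot, hence hyperbolic \cite{Men}. Its Alexander polynomial is
\[
t^2-3t+5-3t^{-1}+t^{-2}=1+w+w^2.
\]
It is the closure of the $3$--braid $\sigma_1^2\sigma_2^{-1}\sigma_1\sigma_2^{-2}$. Inverting the isolated letter $\sigma_1$ turns this braid into $\sigma_2^{-1}\sigma_1^{-1}$, and inverting the isolated letter $\sigma_2^{-1}$ turns it into $\sigma_2\sigma_1$. Both close to the trivial knot, so we may take either sign for $\e$.

\begin{example}[Proof of Theorem~\ref{main}]\label{six}
Let $K=6_3$, and let $m$ be a non-zero multiple of $6$. If $m+\e$ were a characterizing slope for $K$, Theorem~\ref{general} would give $K(m)\cong G(m)$. Apply Lemma~\ref{covers} with $d=2$ and $d=3$. At the non-trivial square and cube roots of unity $w$ equals $-4$ and $-3$ respectively, so
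\[
|1-4a|=13\qquad\text{and}\qquad |1-3a|=7.
\]
The first equation forces $a=-3$, which violates the second. Hence $m+\e$ is a non-characterizing slope for each of these infinitely many $m$. \qed
\end{example}

To reach every integer we need a separate argument for the slope $0$, since $0$--surgery determines the Alexander polynomial.

\begin{proposition}\label{zero}
Let $K$ and $K_0$ be as in the proof of Theorem~\ref{general}. If $K(0)$ is hyperbolic, then $K_0$ is not isotopic to $K$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be Wirtinger generators for the over-strand and an under-strand of $K$ at the unknotting crossing, and let $\lambda$ be the preferred longitude in the peripheral subgroup of $x$. Lift the lower strand of $c$ through the upper strip until it lies beside the over-strand of $K$. This homotopy crosses $K$ once, along the under-strand, and ends at a longitude of $K$ whose linking number with $K$ is $2\e$. So $c$ is freely homotopic in $S^3-K$ to $\lambda x^{2\e}y^{-\e}$. In $\pi=\pi_1(K(0))$ it is therefore conjugate to $(x^2y^{-1})^{\e}$.

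Suppose that $K_0$ is isotopic to $K$. The resulting homeomorphism of exteriors extends over the $0$--surgeries. It gives an orientation preserving homeomorphism of $K(0)$ that carries $c$ to the core of the surgery on $K$, and this core is homotopic to $x^{\pm1}$. By Mostow rigidity \cite{Mos} the homeomorphism is homotopic to an isometry. Regarding $\pi$ as a subgroup of $PSL_2(\C)$, we conclude that $x^2y^{-1}$ and $x$ have the same trace up to sign.

As $x$ and $y$ are conjugate, they lift to matrices $X,Y\in SL_2(\C)$ of equal trace. The identity $X^2=(\tr X)X-I$ gives
\[
\pm\tr X=\tr(X^2Y^{-1})=\tr X\,\bigl(\tr(XY^{-1})-1\bigr).
\]
Since $K(0)$ is closed and hyperbolic, no non-trivial element of $\pi$ has trace in $[-2,2]$. Thus $\tr X\ne0$, so $\tr(XY^{-1})$ is $0$ or $2$, and so $x=y$ in $\pi$. But the relation $x=y$ identifies all the Wirtinger generators at the crossing, after which the presentations for $K$ and for $U$ agree. Hence $\pi$ is a quotient of $\pi_1(S^3-U)=\Z$, which is impossible for a closed hyperbolic manifold.
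\end{proof}

\begin{example}[Proof of Theorem~\ref{all}]
Let $K=6_3$, and suppose first that $n\neq0$ is a characterizing slope. Choose $\e$ of sign opposite to $n$, so that $m=n-\e$ satisfies $|m|\ge2$. Then $K(m)\cong G(m)$ by Theorem~\ref{general}. For any knot $J$, the suitably normalized Casson--Walker invariants of $J(m)$ and $U(m)$ differ by $\Delta_J''(1)/2m$ \cite{BL,Wal}. Since $\Delta_J''(1)/2$ is the coefficient of $w$ in $\Delta_J$, we get $a=1$. At a root of unity $\zeta\neq1$ the number $w$ is real and non-zero, so
\[
\Delta_K(\zeta)=1+w+w^2>|1+w|=|\Delta_G(\zeta)|.
\]
This contradicts Lemma~\ref{covers} with $d=|m|$.

It remains to treat $n=0$. Brittenham and Wu \cite[Theorem~1.1]{BW} prove that every non-trivial surgery on a hyperbolic two-bridge knot is hyperbolic, unless the knot has a fraction of the form $(b_1b_2-1)/b_2$ with $b_1,b_2\in\Z$. For the knot $13/5$ this would require a divisor $b_2$ of $12$ or $14$ with $b_2\equiv\pm5 \pmod{13}$, and there is none. So $K(0)$ is hyperbolic, and $0$ is non-characterizing by Proposition~\ref{zero}. \qed
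\end{example}

\section{Further discussions}

Kegel and Spreer \cite{KS} conjecture that the knot which Piccirillo's construction associates to an unknotting crossing of $K$ is isotopic to $K$ only when $K$ is a twisted Whitehead double. Proposition~\ref{zero} supports this, as it separates $K_0$ from $K$ whenever $K(0)$ is hyperbolic.

For non-zero slopes, we compared $K(m)$ with $G(m)$ using only Alexander polynomials. One may hope that the genus alone is enough.

\begin{question}
In Theorem~\ref{general}, suppose that $K$ has genus at least two. Is $K(m)\not\cong G(m)$ for every integer $m$ with $|m|\geq2$?
\end{question}

If so, every such knot has at most three integral characterizing slopes.

\begin{thebibliography}{99}

\bibitem{AJLO} T.~Abe, I.~D. Jong, J.~Luecke and J.~Osoinach, \emph{Infinitely many knots admitting the same integer surgery and a four-dimensional extension}, Int. Math. Res. Not. IMRN (2015), 11667--11693.

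\bibitem{AJOT} T.~Abe, I.~D. Jong, Y.~Omae and M.~Takeuchi, \emph{Annulus twist and diffeomorphic $4$--manifolds}, Math. Proc. Cambridge Philos. Soc. 155 (2013), 219--235.

\bibitem{AT0} T.~Abe and K.~Tagami, \emph{Fibered knots with the same $0$--surgery and the slice-ribbon conjecture}, arXiv:1502.01102.

\bibitem{AT} T.~Abe and K.~Tagami, \emph{Knots with infinitely many non-characterizing slopes}, arXiv:2003.07163.

\bibitem{BKM} K.~L. Baker, M.~Kegel and K.~Motegi, \emph{Knots not detected by any trace}, arXiv:2503.14172.

\bibitem{BM} K.~L. Baker and K.~Motegi, \emph{Noncharacterizing slopes for hyperbolic knots}, Algebr. Geom. Topol. 18 (2018), 1461--1480; arXiv:1601.01985.

\bibitem{BL} S.~Boyer and D.~Lines, \emph{Surgery formulae for Casson's invariant and extensions to homology lens spaces}, J. Reine Angew. Math. 405 (1990), 181--220.

\bibitem{Br} W.~R. Brakes, \emph{Manifolds with multiple knot-surgery descriptions}, Math. Proc. Cambridge Philos. Soc. 87 (1980), 443--448.

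\bibitem{BW} M.~Brittenham and Y.-Q. Wu, \emph{The classification of exceptional Dehn surgeries on $2$--bridge knots}, Comm. Anal. Geom. 9 (2001), 97--113.

\bibitem{Fox} R.~H. Fox, \emph{Free differential calculus III. Subgroups}, Ann. of Math. 64 (1956), 407--419.

\bibitem{GM} R.~E. Gompf and K.~Miyazaki, \emph{Some well-disguised ribbon knots}, Topology Appl. 64 (1995), 117--131.

\bibitem{KS} M.~Kegel and J.~Spreer, \emph{The search for exotic knot traces}, arXiv:2603.22438.

\bibitem{KMS} M.~Kouno, K.~Motegi and T.~Shibuya, \emph{Twisting and knot types}, J. Math. Soc. Japan 44 (1992), 199--216.

\bibitem{KMOS} P.~Kronheimer, T.~Mrowka, P.~Ozsv\'ath and Z.~Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. 165 (2007), 457--546.

\bibitem{Lic} W.~B.~R. Lickorish, \emph{Surgery on knots}, Proc. Amer. Math. Soc. 60 (1976), 296--298.

\bibitem{Mc} D.~McCoy, \emph{Characterizing slopes for the $(-2,3,7)$--pretzel knot}, arXiv:2209.10598.

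\bibitem{Men} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{Mos} G.~D. Mostow, \emph{Quasi-conformal mappings in $n$--space and the rigidity of hyperbolic space forms}, Publ. Math. Inst. Hautes \'Etudes Sci. 34 (1968), 53--104.

\bibitem{NZ} Y.~Ni and X.~Zhang, \emph{Characterizing slopes for torus knots}, Algebr. Geom. Topol. 14 (2014), 1249--1274.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{The Dehn surgery characterization of the trefoil and the figure eight knot}, arXiv:math/0604079.

\bibitem{Pic} L.~Piccirillo, \emph{The Conway knot is not slice}, Ann. of Math. 191 (2020), 581--591.

\bibitem{Rol} D.~Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

\bibitem{Wal} K.~Walker, \emph{An extension of Casson's invariant}, Ann. of Math. Studies 126, Princeton University Press, 1992.

\end{thebibliography}

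\end{document}
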